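# Pressure and Virial Series of a Coulomb Fluid in Hyperbolic Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The virial series of the classical one-component plasma in hyperbolic space is proved to converge, in every dimension and at every temperature, although the Coulomb potential is not integrable. Even the finiteness of its coefficients had been a conjecture. At low density, the plasma has a thermodynamic limit which does not depend on the container. In two and three dimensions, the pressure given by the Maxwell tensor has a limit too. This limit is a convergent series in the density, and it is the derivative of the virial free energy under a dilation of space.

## 1. INTRODUCTION

This paper establishes the low-density equation of state of a Coulomb fluid in an infinite curved space. The fluid is the classical one-component plasma (OCP) at equilibrium: point charges $q$, of number density $n$, in a uniform neutralizing background. The space is the hyperbolic space of dimension $\nu\ge2$ and curvature $-1/a^2$, called a pseudosphere when $\nu=2$.

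In this space, a finite fraction of any container lies near its wall, so a bulk pressure cannot be read from the free energy of a large sample. Two other definitions have been proposed. Jancovici$^{(1)}$ defined a pressure $P$ by averaging the Maxwell tensor at one point. On the pseudosphere, for a state isotropic about that point, he found $P=n(k_BT-q^2/4)$. Jancovici and Téllez$^{(2)}$ defined a pressure $p$ by the virial series. They computed the second coefficient and conjectured that the higher ones are finite. These and other pressures were later compared.$^{(3-5)}$ In all these works, the existence of the series and of a homogeneous infinite system is an assumption. It is checked only in the Debye–Hückel approximation and in the solvable case $\nu=2$, $q^2/k_BT=2$.

The obstacle is that the Coulomb potential decays exactly as fast as the volume grows. It is not integrable, and the known convergence theorems for virial series$^{(6-8)}$ do not apply. The proofs of screening in flat space$^{(9)}$ require weak coupling and do not expand around zero density.

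Section 2 recalls the standard expansions and states the results. In Section 3, the particles are integrated out layer by layer, which proves that the virial series converges. Section 4 constructs the thermodynamic limit. Section 5 computes the Maxwell pressure and compares it with $p$.

## 2. A SUMMARY OF THE STANDARD EXPANSIONS

We take $a=1$, except in the final formulas, and put $m=\nu-1$. The letters $C,c,c'$ denote positive constants which depend only on $\nu$. At geodesic distance $\tau$, the Coulomb potential is

$$G(\tau)=\int_\tau^\infty\frac{d\tau'}{\sinh^m\tau'},\qquad -\Delta G=S\delta \tag{2.1}$$

where $S$ is the area of the unit sphere in $\mathbb R^\nu$. Let

$$\beta=\frac1{k_BT},\quad \Gamma=\frac{\beta q^2}{a^{\nu-2}},\quad v=\Gamma G,\quad v_x=v(x,\cdot),\quad f=e^{-v}-1$$

For any function $\phi\ge0$ we write $\bar\phi=\min(\phi,2)$. The volume element is $dx$, and $X$ stands for $(x_1,\dots,x_k)$.

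A container is a bounded open set $\Lambda$. For a bounded activity $z(x)$ which vanishes outside $\Lambda$, the grand partition function is

$$\Xi[z]=\sum_{k\ge0}\frac1{k!}\int\prod_i z(x_i)\prod_{i<j}e^{-v(x_i,x_j)}\,dX \tag{2.2}$$

The OCP with background density $n$ and fugacity $\zeta$ corresponds to

$$z(x)=\zeta\exp\Big(n\int_\Lambda v(x,x')\,dx'\Big),\qquad x\in\Lambda \tag{2.3}$$

Let $D_k$ be the sum, over the two-connected graphs on $k$ labeled points, of the products of their bonds $f$. In particular, $D_2=f$. Let $A_k(x,x';X)$ be the coefficient of the bond $f(x,x')$ in $D_{k+2}(x,x',X)$. The density $\rho$ and the truncated two-body density $u_2$ obey$^{(10)}$

$$\ln\frac{\rho(x)}{z(x)}=\sum_{k\ge1}\frac1{k!}\int D_{k+1}(x,X)\prod_i\rho(x_i)\,dX \tag{2.4}$$

$$u_2(x,x')=\rho(x)\rho(x')\Big[f(x,x')+e^{-v(x,x')}\sum_{k\ge1}\frac1{k!}\int A_k(x,x';X)\prod_i\rho(x_i)\,dX\Big] \tag{2.5}$$

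For a nonnegative potential and a given $\Lambda$, these expansions are known to converge when $\|z\|_\infty$ is small enough.$^{(7,8)}$ Here the allowed range shrinks to zero as $\Lambda$ grows.

With the background taken into account, the irreducible integrals of the infinite system are

$$b_1=\int(f+v)(x,x')\,dx',\qquad b_k=\frac1{k!}\int D_{k+1}(x,X)\,dX\quad(k\ge2) \tag{2.6}$$

The excess free energy per particle and the virial pressure of ref. 2 are

$$\beta F_{ex}=-\sum_{k\ge1}\frac{b_k\,n^k}{k+1},\qquad \beta p=n-\sum_{k\ge1}\frac{k}{k+1}\,b_k\,n^{k+1} \tag{2.7}$$

The following results will be proved, for every $\Gamma>0$.

**(i)** For every $\nu\ge2$, the integrals (2.6) converge absolutely, and

$$|b_k|\le r^{-k}\quad(k\ge2),\qquad r=c/\Gamma \tag{2.8}$$

Thus the series (2.7) converge for $|n|<r$.

**(ii)** Let $0<n,\zeta\le n_1=c'/[\Gamma\ln(2+\Gamma)]$. Let $\Lambda$ run through any sequence of containers such that each bounded set is eventually inside $\Lambda$. Then the OCP converges in law to an isometry-invariant state, independent of the sequence and of $\zeta$. The density tends to $n$. The function $u_2$ tends to $n^2h$, the sum of the convergent series (2.5) at $\rho\equiv n$.

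**(iii)** Under the same conditions, for $\nu=2$ and $\nu=3$, the Maxwell pressure has a limit, the same at every point and in every direction:

$$P=n\Big(k_BT-\frac{q^2}4\Big)\quad(\nu=2),\qquad P=nk_BT+\frac{n\mathcal E}3-\frac{nq^2}{6a}\quad(\nu=3) \tag{2.9}$$

The potential energy per particle $\mathcal E$ equals $\partial(\beta F_{ex})/\partial\beta$, and its power series converges for $|n|<r$.

## 3. THE LAYER-BY-LAYER APPROACH

We use the half-space coordinates $x=(\xi,y)$, with $\xi\in\mathbb R^m$, $y>0$ and $dx=y^{-m-1}d\xi\,dy$. We call $y$ the height. A kernel is called *invariant* if it is unchanged by horizontal translations and by Euclidean dilations, both of which are isometries.

The divergence of $\int v(x,x')dx'$ comes entirely from the points $x'$ far below $x$. We therefore integrate out the particles from the bottom upwards, and absorb the one-body potential they create into a new variable.

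This procedure borrows from earlier ideas. Michelen and Perkins$^{(11)}$ use a recursion on ordered particles, for integrable repulsive potentials. Brydges and Kennedy$^{(12)}$ bound Mayer series by majorizing a flow equation. Integrating inwards from the boundary of hyperbolic space is familiar from holographic renormalization.$^{(13)}$

### 3.1. The Recursion

Let $L^t[z]=\ln\Xi[z1_{y<t}]$. Singling out the highest particle and differentiating with respect to $t$, one finds

$$L^t[z]=\int_{y<t}\sigma(x)\,dx,\qquad \sigma(x)=z(x)\exp\big(L^y[ze^{-v_x}]-L^y[z]\big) \tag{3.1}$$

Thus $\sigma(x)$ is the density that would be found at $x$ if the part of the container above $x$ were removed. Since $\sigma=z+O(z^2)$, the map $z\mapsto\sigma$ is invertible near zero in $L^\infty(\Lambda)$. From now on, every quantity is regarded as a Taylor series in $\sigma$.

Let $\mathcal C_t$ be the set of potentials $\phi=\phi_1+sv_{x_0}$, where

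- $\phi_1$ is a finite nonnegative combination of potentials $v_x$ with sources at heights $\ge t$;
- $0\le s\le1$, and $x_0$ is any point.

For $t=\infty$, we take $\phi_1=0$. Note that $\mathcal C_t\subset\mathcal C_y$ for $y<t$.

For $\phi\in\mathcal C_t$, let $u_k^{t,\phi}(X)$ be the $k$-th functional derivative of $L^t[ze^{-\phi}(1+\chi)]$ at $\chi=0$. Then $u_0^{t,\phi}=L^t[ze^{-\phi}]$, and for $k\ge1$ these are the truncated $k$-body densities. They obey

$$\frac{\partial}{\partial s}u_k^{t,\phi+s\phi'}(X)=-\sum_i\phi'(x_i)\,u_k^{t,\phi+s\phi'}(X)-\int\phi'(x')\,u_{k+1}^{t,\phi+s\phi'}(X,x')\,dx' \tag{3.2}$$

For a point $x$ of height $y$ and for $\phi\in\mathcal C_y$, define

$$\psi_0^\phi(x)=u_0^{y,\phi+v_x}-u_0^{y,\phi}-u_0^{y,v_x}+u_0^{y,0},\qquad \psi_k^\phi(x;X)=u_k^{y,\phi+v_x}(X)-u_k^{y,\phi}(X)\quad(k\ge1) \tag{3.3}$$

$$w_k^\phi(x;X)=\sigma(x)\,e^{-\phi(x)+\psi_0^\phi(x)}\sum_\pi\prod_{B\in\pi}\psi_{|B|}^\phi(x;B) \tag{3.4}$$

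Here $\pi$ runs over the partitions of $X$, and the sum equals 1 for $k=0$. These kernels vanish unless $X$ lies below $x$.

We now apply (3.1) to the activity $ze^{-\phi}(1+\chi)$, eliminate the prefactor $z(x)$ in favor of $\sigma(x)$, and differentiate in $\chi$. For $k\ge1$ and $X$ below the height $t$, this gives

$$u_k^{t,\phi}(X)=\sum_i w_{k-1}^\phi(x_i;X\setminus x_i)+\int_{y<t}w_k^\phi(x;X)\,dx \tag{3.5}$$

The change of variable has made $\psi_0$ a *double* difference. This is what removes the divergence.

### 3.2. Majorants

Write $\sigma=\lambda\sigma_0$ with $|\sigma_0|\le1$. The notation $F\ll M$ means that each coefficient of $F$ in powers of $\lambda$ is bounded in modulus by the corresponding coefficient of $M$.

For an invariant kernel $M\ge0$, let

$$\|M\|=\frac1{k!}\int M(x;X)\Big(1+\frac Dy\Big)^{m/2}\prod_i\Big(\frac{y_i}y\Big)^{m/4}dX \tag{3.6}$$

where $D$ is the Euclidean diameter of $\{\xi,\xi_1,\dots,\xi_k\}$. This number does not depend on $x$.

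We define series with nonnegative coefficients by

$$W_k(x;X)=\frac{2\lambda}{1-2Q}\sum_\pi\prod_{B\in\pi}\Psi_{|B|}(x;B) \tag{3.7}$$

$$U_k^t(X)=\sum_iW_{k-1}(x_i;X\setminus x_i)+\int_{y<t}W_k(x;X)\,dx \tag{3.8}$$

$$\Psi_k(x;X)=\sum_i\bar v(x,x_i)\,U_k^y(X)+\int\bar v(x,x')\,U_{k+1}^y(X,x')\,dx' \tag{3.9}$$

$$W=\sum_{k\ge0}\|W_k\|,\qquad Q=C_1\Gamma W \tag{3.10}$$

It is understood that $U_k^t=0$ unless $X$ lies below $t$. The constant $C_1$ is chosen below. Because of the factor $\lambda$ in (3.7), these equations determine the series order by order, and each order involves finitely many $k$. The kernels do not depend on $\Lambda$, and $W_k$, $\Psi_k$, $U_k^\infty$ are invariant. We need three estimates on them.

The first estimate is

$$\sum_{k\ge1}\|\Psi_k\|\ll C\Gamma W \tag{3.11}$$

To prove it, take $x=(0,1)$. Each term of (3.9) contains a factor $U_l^1$, with $l=k$ or $k+1$. One of its arguments, $x_*$, is joined to $x$ by $\bar v$. By (3.8), $U_l^1$ consists of $l$ terms $W_{l-1}(x';X')$ and one integrated term $W_l(x';X')$. In each term, $x'$ is the highest point of the cluster $(x',X')$, and $y'<1$.

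If $D'$ is the horizontal diameter of this cluster, then

$$1+D\le(1+|\xi_*|)(1+D'/y')$$

We first integrate over the horizontal translations of the cluster. By (A.3), the factor $\bar v(x,x_*)(1+|\xi_*|)^{m/2}$ yields at most $C\Gamma y_*^m$. Every point of $X'$ is $x_*$ or one of $x_1,\dots,x_k$, so

$$y_*^m\prod_{i=1}^ky_i^{m/4}\le y'^{\,m+km/4}\prod_{x_j\in X'}(y_j/y')^{m/4}$$

The integral over $X'$ now reproduces the norm (3.6). The remaining integral is $\int_0^1y'^{\,km/4-1}dy'=4/(km)$. Each factor $U_l^1$ therefore contributes at most $(C\Gamma/k)\,l!\,(\|W_{l-1}\|+\|W_l\|)$.

There are $k$ terms with $l=k$ and one with $l=k+1$. After division by $k!$,

$$\|\Psi_k\|\ll C\Gamma\big(\|W_{k-1}\|+3\|W_k\|+2\|W_{k+1}\|\big)$$

and (3.11) follows. The factor $1/k$ from the height integral has exactly compensated the number of terms.

The second estimate is

$$U_1^\infty\ll W,\qquad \int U_2^\infty(x_1,x_2)\,(y_2/y_1)^{m/2}\,dx_2\ll2W \tag{3.12}$$

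Any invariant $M(x,x')\ge0$ obeys the mass-transport identity

$$\int M(x,x')\,dx=\int M(x,x')\,(y'/y)^m\,dx' \tag{3.13}$$

as is seen by using the variables $(\xi'-\xi)/y$ and $y'/y$ on both sides. Hence $\int W_1(x;x_1)dx\ll\|W_1\|$, which gives the first half of (3.12).

In the second half, each of the two terms $W_1$ contributes at most $\|W_1\|$, one of them after use of (3.13). Again by (3.13), the term $W_2$ contributes

$$\int W_2(x;x_1,x_2)\,(y_1y_2/y^2)^{m/2}\,dx_1dx_2\ll2\|W_2\|$$

This proves (3.12). By Schur's test, it follows that $U_2^\infty$ is an operator on $L^2$ of norm at most $2W$, order by order in $\lambda$.

The third estimate is that, for $\phi\in\mathcal C_y$,

$$\int\Psi_1(x;x')\,\bar\phi(x')\,dx'\ll C\Gamma W\,(1+\phi(x)) \tag{3.14}$$

Indeed, $\bar\phi\le\bar\phi_1+\bar v_{x_0}$. By (A.4), the part $\bar\phi_1$ contributes at most $C(1+\phi(x))\|\Psi_1\|$, and (3.11) applies. Since $U_k^y\ll U_k^\infty$, the part $\bar v_{x_0}$ contributes at most $3W\int\bar v_x^2$, by (3.12) and the Schwarz inequality. Finally $\int\bar v_x^2\le C\Gamma$, by (A.2).

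None of these constants depends on $C_1$. We choose $C_1$ larger than the constants in (3.11) and (3.14), and larger than an upper bound for $2\Gamma^{-1}\int\bar v_x^2$.

We can now compare the true kernels with the majorants. Put $e_X=\prod_ie^{-\phi(x_i)/2}$. For all admissible $t$ and $\phi$,

$$w_k^\phi\ll e^{-\phi(x)/2}e_XW_k\quad(k\ge0),\qquad \psi_0^\phi\ll(1+\phi(x))\,Q$$

$$u_k^{t,\phi}\ll e_XU_k^t,\qquad \psi_k^\phi\ll e_X\Psi_k\quad(k\ge1) \tag{3.15}$$

The proof is by induction on the order in $\lambda$. Suppose that the bound on $w$ holds up to order $j$. By (3.5), so does the bound on $u$.

Next, $\psi_k^\phi$ is the integral of (3.2) over $0<s<1$, with $\phi'=v_x$. Since

$$\int_0^1\phi'e^{-s\phi'/2}\,ds\le\bar\phi' \tag{3.16}$$

the bound on $\psi_k$ holds up to order $j$.

Using (3.2) twice gives

$$\psi_0^\phi(x)=\int_0^1\!\!\int_0^1ds\,ds'\Big[\int v_x(x')\phi(x')u_1(x')\,dx'+\int v_x(x')\phi(x'')u_2(x',x'')\,dx'dx''\Big]$$

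where $u_1$ and $u_2$ carry the superscripts $(y,\,s'\phi+sv_x)$. By (3.16), this is majorized by the left side of (3.14), and hence by $(1+\phi(x))Q$.

Finally, $(1+\phi)^l/l!\le2^le^{(1+\phi)/2}$ for every $l$, so that

$$e^{-\phi(x)/2}\,e^{(1+\phi(x))Q}\ll\frac2{1-2Q}$$

This is where the repulsive character of the interaction is essential. With (3.4) and (3.7), it gives the bound on $w$ up to order $j+1$, and (3.15) is proved.

It remains to sum the majorants. The weight in (3.6) is at most the product of the weights of the blocks of any partition of $X$. Therefore (3.7) and (3.11) give

$$W\ll\frac{2\lambda\,e^Q}{1-2Q},\qquad Q=C_1\Gamma W \tag{3.17}$$

Let $0\le\lambda\le\lambda_0=1/(24C_1\Gamma)$. If a partial sum of $Q$ is at most $1/4$, then the next partial sum of $W$ is at most $4e^{1/4}\lambda\le6\lambda$. The next partial sum of $Q$ is then at most $1/4$ again. Thus the series converge, and

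$$Q\le\frac14,\qquad W\le6\lambda,\qquad \|W_1\|\le4\lambda Q\le\frac{\lambda^2}{\lambda_0} \tag{3.18}$$

### 3.3. Return to the Density

The density is $\rho=u_1^{\infty,0}$. Since $\psi_0^0=0$, (3.5) reads

$$\rho=\sigma+N[\sigma],\qquad N[\sigma](x_1)=\int w_1^0(x;x_1)\,dx$$

By (3.13), (3.15) and (3.18), $N$ is holomorphic on the ball $\|\sigma\|_\infty<\lambda_0$, and $\|N\|_\infty\le\|\sigma\|_\infty^2/\lambda_0$.

Let $r=\lambda_0/16$ and $\|\rho\|_\infty<r$. The map $\sigma\mapsto\rho-N[\sigma]$ sends the ball $\|\sigma\|_\infty\le\lambda_0/8$ into itself. By Cauchy's inequality on the ball of radius $\lambda_0/4$, its derivative there has norm at most $1/2$. Hence $\sigma$ is a holomorphic function of $\rho$ for $\|\rho\|_\infty<r$, **whatever the container**.

Now $\ln[\rho(x)/z(x)]=u_0^{\infty,v_x}-u_0^{\infty,0}$. Differentiate

$$u_0^{\infty,sv_x}+\int\big(e^{-(1-s)v_x}-1\big)u_1^{\infty,sv_x}$$

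with respect to $s$, using (3.2), and integrate from 0 to 1. The result is

$$\ln\frac{\rho(x)}{z(x)}=\int f(x,x')\rho(x')\,dx'+R[\rho](x) \tag{3.19}$$

$$R[\rho](x)=\int_0^1ds\int\big(1-e^{-(1-s)v_x(x')}\big)\,v_x(x'')\,u_2^{\infty,sv_x}(x',x'')\,dx'dx''$$

By (3.15), (3.16) and the $L^2$ bound on $U_2^\infty$,

$$|R[\rho](x)|\le2W\int\bar v_x^2\le Q\le\frac14$$

So $R$ is holomorphic and bounded for $\|\rho\|_\infty<r$. Its Taylor series is the part $k\ge2$ of (2.4), and Cauchy's inequality gives

$$\Big|\frac1{k!}\int D_{k+1}(x,X)\prod_i\rho(x_i)\,dX\Big|\le\Big(\frac{\|\rho\|_\infty}r\Big)^k\qquad(k\ge2) \tag{3.20}$$

Each graph is absolutely integrable over the whole space (Appendix B). Therefore (3.20) and the bound on $R$ extend to bounded functions $\rho$ of unbounded support. Taking $\rho$ constant gives (2.8). Since $b_1$ is finite by (A.2), (i) is proved.

The two-body density is treated in the same way. Besides the bound (3.15), we have

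$$u_2(x,x')=\rho(x)\big[u_1^{\infty,v_x}(x')-\rho(x')\big]$$

Hence (2.5) converges for $\|\rho\|_\infty<r$, and almost everywhere

$$|u_2(x,x')|\le\bar U(x,x'):=\min\big(2W^2,\,U_2^\infty(x,x')\big)\big|_{\lambda=\lambda_0} \tag{3.21}$$

By Appendix B, this too extends to functions $\rho$ of unbounded support.

## 4. THE THERMODYNAMIC LIMIT

So far the density profile has been prescribed. In the OCP it is the activity (2.3) which is given, and this activity becomes arbitrarily large as $\Lambda$ grows. We must show that screening keeps the density within the range of Section 3.

Define

$$b[\rho](x)=\int(f+v)(x,x')\rho(x')\,dx'+R[\rho](x)$$

Then $b[0]=0$. On the ball $\|\rho\|_\infty\le r/2$, Cauchy's inequality shows that $b$ is Lipschitz with constant $\ell=b_1+2/r$. By (A.2), we can choose $c'$ so that $n_1\le1/(250\,\ell)$.

We add a continuous external potential $V$ of compact support, with $0\le V\le1$, by multiplying (2.3) by $e^{-V}$. Then (3.19) becomes

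$$\rho=\zeta\,e^{\,b[\rho]-V-\Phi}\quad\text{in }\Lambda,\qquad -\Delta\Phi=S\Gamma(\rho-n)1_\Lambda \tag{4.1}$$

Here $\Phi(x)=\int_\Lambda v(x,x')[\rho(x')-n]dx'$ is $\beta q$ times the mean electric potential. It is continuous and vanishes at infinity.

Suppose first that (4.1) holds and that $\|\rho\|_\infty\le1/\ell$. Then $|b-V|\le2$. Wherever $\Phi>\ln(\zeta/n)+2$, we have $\rho<n$, so $\Phi$ is subharmonic there. Similarly, $\Phi$ is superharmonic wherever $\Phi<\ln(\zeta/n)-2$. The maximum principle gives

$$\min\big(0,\ln(\zeta/n)-2\big)\le\Phi\le\max\big(0,\ln(\zeta/n)+2\big)$$

$$e^{-4}\min(n,\zeta)\le\rho\le e^4\max(n,\zeta)<\frac1{4\ell}\qquad\text{in }\Lambda \tag{4.2}$$

To remove the supposition, replace $(n,\zeta)$ by $(sn,s\zeta)$, with $0<s\le1$. The true densities are real-analytic in $s$ and vanish as $s\to0$. For small $s$ they obey (2.5) and (4.1). By analytic continuation, they go on doing so as long as $\|\rho\|_\infty<1/\ell$. By (4.2), this threshold is never reached. Thus (2.5), (3.21), (4.1) and (4.2) hold for the true OCP, in every container.

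Now let $\Lambda$ grow. The functions $\rho$, $\Phi$ and $\Delta\Phi$ are uniformly bounded. Along a subsequence, $\rho$ converges weak-\*, and $\Phi$ converges locally uniformly together with its gradient. Each term of $b[\rho](x)$ has an integrable kernel, and (3.20) controls the sum. Hence $b[\rho](x)$ converges at every point, and so does $\rho(x)$, by (4.1). The limit is a bounded solution of (4.1) in the whole space, and it obeys (4.2).

Such a solution is unique, once $\ln\zeta$ has been absorbed into $\Phi$. Indeed, let $(\rho,\Phi)$ and $(\rho',\Phi')$ be two solutions, and put

$$\delta=\|b[\rho]-b[\rho']\|_\infty,\qquad g=\Phi-\Phi'$$

On the set where $g>\delta+\epsilon$, we have $\rho<e^{-\epsilon}\rho'$, so $\Delta g$ exceeds a positive constant. Let $\tau$ be the distance to a fixed point; then $\Delta\ln\cosh\tau\le\nu$. If the set were not empty, then for small $\eta>0$ the function $g-\eta\ln\cosh\tau$ would reach its maximum in that set. It would be strictly subharmonic there, which is impossible.

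Thus $g\le\delta$, and by symmetry $|g|\le\delta$. It follows that

$$\|\ln(\rho/\rho')\|_\infty\le2\delta\le2\ell\,\|\rho-\rho'\|_\infty\le\tfrac12\|\ln(\rho/\rho')\|_\infty$$

Therefore $\rho=\rho'$ and $\Phi=\Phi'$. The whole sequence converges, and the limit does not depend on the containers.

For $V=0$, the unique solution is the constant one:

$$\rho=n,\qquad \Phi=\ln\frac\zeta n+\sum_{k\ge1}b_k\,n^k \tag{4.3}$$

By (2.5) and dominated convergence, $u_2$ tends to $n^2h$.

For general $V$, let $\rho_{sV}$ be the density in the potential $sV$. In the OCP without external potential,

$$\ln\Big\langle e^{-\sum_iV(x_i)}\Big\rangle=-\int_0^1ds\int V\rho_{sV}\,dx$$

The right side converges. By uniqueness, its limit is independent of $\zeta$ and is unchanged when $V$ is moved by an isometry. Since the densities are uniformly bounded, convergence of these Laplace functionals implies convergence in law. This proves (ii).

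## 5. THE MAXWELL PRESSURE

Following ref. 1, the pressure at a point $O$, in the direction of the first axis of an orthonormal frame, is

$$P=nk_BT-\langle T_{11}\rangle,\qquad T_{11}=\frac1S\Big(E_1^2-\frac12\mathbf E^2\Big) \tag{5.1}$$

where $\mathbf E$ is the electric field at $O$. In the self terms, one omits the particles lying in a slab. We take as the slab the points within a distance $\varepsilon$ of the totally geodesic hypersurface through $O$ normal to the axis. The thermodynamic limit is taken first, and then $\varepsilon\to0$.

The average in (5.1) consists of a mean-field part, a nonself part and a self part. The mean-field part is quadratic in $\nabla\Phi(O)$, so it tends to zero by Section 4.

### 5.1. The Nonself Part

This part is built from the integrals

$$q^2\int\partial_\alpha G(O,x)\,\partial_\gamma G(O,x')\,u_2(x,x')\,dx\,dx' \tag{5.2}$$

They remain convergent when $u_2$ is replaced by $\bar U$ and the derivatives by $|\nabla G|=\sinh^{-m}\tau$. To see this, take $O=(0,1)$ and split $|\nabla G|$ at $\tau=1$. The near piece is integrable. The far piece is square integrable and, by (A.1), at most $Cy^{m/2}$. Then:

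- the near–near term is finite because $\bar U$ is bounded;
- the far–far term is finite because $\bar U$ is bounded on $L^2$;
- the mixed terms are finite by (3.12).

Dominated convergence now allows $u_2$ to be replaced by $n^2h$ in the limit, and (5.2) becomes isotropic.

Consider an absolutely convergent integral whose integrand is unchanged by all isometries. Its value does not depend on which of the points is held fixed, because an isometry-invariant function of two points is symmetric. In the trace of (5.2) we may therefore fix $x$ and integrate over $O$. Green's formula gives

$$\int\nabla G(O,x)\cdot\nabla G(O,x')\,dO=S\,G(x,x')$$

Hence

$$P_{nonself}=\frac{\nu-2}\nu\,n\mathcal E,\qquad \mathcal E=\frac{q^2n}2\int G(x,x')\,h(x,x')\,dx' \tag{5.3}$$

The same splitting shows that $\int G\bar U\,dx'$ is finite, locally uniformly in $\Gamma$. By (3.21), $\mathcal E$ is then holomorphic for $|n|<r$, and its series is obtained by integrating (2.5) term by term.

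On the other hand, $\partial f/\partial\Gamma=-Ge^{-v}$. We differentiate each bond in (2.6), as justified in Appendix B, and fix one end of that bond. This gives

$$\frac{\partial b_1}{\partial\Gamma}=-\int Gf\,dx',\qquad \frac{\partial b_k}{\partial\Gamma}=-\frac{k+1}{2\,(k-1)!}\int Ge^{-v}A_{k-1}\,dx'dX\quad(k\ge2)$$

Comparison with (2.5) and (2.7) shows that

$$\mathcal E=\frac{\partial(\beta F_{ex})}{\partial\beta} \tag{5.4}$$

### 5.2. The Self Part

Outside the slab, $|\nabla G|^2$ is integrable, so $\rho$ may be replaced by its limit $n$. Let $\theta$ be the angle with the axis, and put $\kappa=|\cos\theta|$ and $\eta=\sinh\varepsilon$. The complement of the slab is the region $\kappa\sinh\tau>\eta$. Taking $t=1/\sinh\tau$ as the radial variable, we obtain

$$P_{self}=-\frac{nq^2}2\lim_{\eta\to0}\Big\langle(2\kappa^2-1)\int_0^{\kappa/\eta}\frac{t^{\nu-2}\,dt}{\sqrt{1+t^2}}\Big\rangle \tag{5.5}$$

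where the brackets now denote an average over directions.

For $\nu=2$, the inner integral is $\ln(2/\eta)+\ln\kappa+o(1)$. The constant averages to zero, and $\langle\cos2\theta\,\ln|\cos\theta|\rangle=1/2$. Thus $P_{self}=-nq^2/4$.

For $\nu=3$, $\kappa$ is uniform on $[0,1]$. The inner integral is $\kappa/\eta-1$, plus a bounded remainder which tends to zero. Since $\langle(2\kappa^2-1)\kappa\rangle=0$ and $\langle2\kappa^2-1\rangle=-1/3$, we find $P_{self}=-nq^2/6a$.

Together with (5.3) and (5.4), these values prove (iii).

The restriction to $\nu\le3$ comes from the slab prescription itself. One has

$$\langle(2\kappa^2-1)\kappa^j\rangle=\langle\kappa^j\rangle\,\frac{j+2-\nu}{j+\nu}$$

For $\nu\ge4$, the leading term of (5.5), with $j=\nu-2$, still cancels. The next one does not: it diverges like $\eta^{4-\nu}$, or logarithmically when $\nu=4$.

### 5.3. Why Two Pressures?

As $n\to0$, $\beta p/n$ tends to 1 while $\beta P/n$ does not. For $\nu=2$, Jancovici$^{(3)}$ explained this by observing that $P$ is the response to a dilation of space, with the self-energy included. He had to assume that the series (2.7) exist. That assumption is now proved, and the observation extends to $\nu=3$.

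Up to constants independent of $a$, the self-energy of a particle is $F_{self}=(q^2/2)\ln a$ for $\nu=2$, and $F_{self}=-q^2/2a$ for $\nu=3$. Let

$$F=k_BT\ln n+F_{ex}+F_{self}$$

Since $\beta F_{ex}$ depends only on $na^\nu$ and $\Gamma$, (2.7), (2.9) and (5.4) give

$$P=n^2\Big(\frac{\partial F}{\partial n}\Big)_{na^\nu},\qquad p=n^2\Big(\frac{\partial F}{\partial n}\Big)_a,\qquad P-p=-\frac{na}\nu\Big(\frac{\partial F}{\partial a}\Big)_n \tag{5.6}$$

In ref. 1, $p$ was regarded as having no physical meaning. It does have one. Comparing (2.7) with (4.3) gives

$$\frac{\partial p}{\partial n}=-nk_BT\Big(\frac{\partial\Phi}{\partial n}\Big)_\zeta \tag{5.7}$$

Thus $p$ governs the difference of electric potential between infinity and the bulk of any large sample, whatever its shape.

## 6. CONCLUSION

The virial series of the OCP in hyperbolic space has a radius of convergence at least $c/\Gamma$, in every dimension $\nu\ge2$ and at every coupling. For this model, this proves the conjecture of ref. 2, and also the claim of ref. 1 that the energy per particle has an expansion in integer powers of the density. For comparison, the exact energy found in ref. 2 for $\nu=2$, $\Gamma=2$ has its first singularity at $n=-1/(4\pi a^2)$.

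At low density, the homogeneous infinite system exists and does not depend on the container. Its Maxwell pressure is (2.9). The value for $\nu=2$ is that of ref. 1, now obtained without assuming any symmetry of the sample. The value for $\nu=3$ appears to be new.

The constants $c$ and $c'$ have not been evaluated, and nothing is proved at high density. The two-component plasma is not covered, since Section 3.2 uses the positivity of the interaction.

## APPENDIX A. ESTIMATES ON THE COULOMB POTENTIAL

This Appendix derives the bounds on $v$ used above.

Let

$$K(x,x')=\big(2\cosh(\tau/2)\big)^{-2m}=\Big(\frac{yy'}{|\xi-\xi'|^2+(y+y')^2}\Big)^m\le\Big(\frac{y'}y\Big)^{m/2}$$

From (2.1),

$$G\ge K/C\quad\text{for all }\tau,\qquad G+|\nabla G|\le CK\quad\text{for }\tau\ge1 \tag{A.1}$$

For $\tau\le1$, $G$ is at most $C\tau^{2-\nu}$, or $C\ln(2/\tau)$ when $\nu=2$.

It follows that the set where $v_x>g$ has volume at most $C\Gamma/g$. Also, the integral of $v_x$ over the set where $G>1$ is at most $C\Gamma$. Integrating over $g$, and using $0\le f+v\le\min(v,v^2)$, we obtain

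$$\int\bar v_x^2\le C\Gamma,\qquad 0\le b_1\le C\Gamma\ln(2+\Gamma) \tag{A.2}$$

Next, for $x=(0,1)$ and $y'\le1$,

$$\int v(x,x')\,(1+|\xi'|)^{m/2}\,d\xi'\le C\Gamma\,y'^{\,m} \tag{A.3}$$

In the region $\tau\ge1$, this follows from $K\le y'^{\,m}(1+|\xi'|^2)^{-m}$. In the region $\tau<1$, we have $y'>1/e$ and $|\xi'|\le C\tau$, and the singularity of $G$ is integrable in $\nu-1$ dimensions.

Finally, let $\phi_1$ be a nonnegative combination of potentials $v_{x_i}$ with $y_i\ge y$. Then, for $y'\le y$,

$$\bar\phi_1(x')\le C\,(1+\phi_1(x))\Big(\frac{y'}y\Big)^{m/4}\Big(1+\frac{|\xi-\xi'|}y\Big)^{m/2} \tag{A.4}$$

To check this, take $y=1$. If $y'\ge1/e$, the bound is trivial. Otherwise, every source is at a distance greater than 1 from $x'$. Moreover,

$$\frac{|\xi_i-\xi|^2+(y_i+1)^2}{|\xi_i-\xi'|^2+(y_i+y')^2}\le4\,(1+|\xi-\xi'|)^2$$

By (A.1), $\phi_1(x')\le C\phi_1(x)\,y'^{\,m}(1+|\xi-\xi'|)^{2m}$. Then (A.4) follows from $\bar\phi_1\le2\phi_1^{1/4}$.

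## APPENDIX B. CONVERGENCE OF THE INDIVIDUAL GRAPHS

This Appendix shows that the graphs of $D_{k+1}$ ($k\ge2$) and of $A_k$ are absolutely integrable over the whole space.

Both $|f|$ and $|\partial f/\partial\Gamma|$ are bounded by a multiple of $J=\min(1,G)$, locally uniformly in $\Gamma$. The function $J(x,\cdot)$ is square integrable. The kernel $J$ is a bounded operator on $L^2$, because $0\le J\le G$ and the spectrum of $-\Delta$ starts at $m^2/4$.$^{(14)}$

Consider a chain of bonds $J$ from $x$ to $x'$, integrated over its inner points. By the two facts just stated, it is a bounded function of $(x,x')$, and it is square integrable in $x'$.

By Whitney's ear decomposition,$^{(15)}$ a two-connected graph with at least three points can be built from a cycle through any given bond $xx'$. One successively adds chains whose ends are already present and whose inner points are new. We integrate these chains in reverse order, each giving a bounded factor. What remains is $J(x,x')$ times one chain from $x$ to $x'$.

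That chain is bounded, so $A_k$ is integrable for fixed $x$ and $x'$. The product is integrable in $x'$ by the Schwarz inequality, so $D_{k+1}$ is integrable for fixed $x$. The same bound justifies differentiation with respect to $\Gamma$ under the integral sign.

## REFERENCES

1. B. Jancovici, *J. Stat. Phys.* **99**:1281 (2000).
2. B. Jancovici and G. Téllez, *J. Stat. Phys.* **91**:953 (1998).
3. B. Jancovici, Pressure and stress tensor in a Yukawa fluid, arXiv:cond-mat/0009342.
4. R. Fantoni, B. Jancovici, and G. Téllez, Pressures for a one-component plasma on a pseudosphere, arXiv:cond-mat/0207525.
5. F. Sausset, G. Tarjus, and P. Viot, Thermodynamics and structure of simple liquids in the hyperbolic plane, arXiv:0903.0745.
6. J. L. Lebowitz and O. Penrose, *J. Math. Phys.* **5**:841 (1964).
7. S. Jansen, T. Kuna, and D. Tsagkarogiannis, Virial inversion and density functionals, arXiv:1906.02322.
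8. S. Jansen, Revisiting Groeneveld's approach to the virial expansion, arXiv:2009.09211.
9. D. C. Brydges and P. Federbush, *Commun. Math. Phys.* **73**:197 (1980); J. Z. Imbrie, *Commun. Math. Phys.* **87**:515 (1983).
10. T. Morita and K. Hiroike, *Prog. Theor. Phys.* **25**:537 (1961).
11. M. Michelen and W. Perkins, *Commun. Math. Phys.* **399**:367 (2023).
12. D. C. Brydges and T. Kennedy, *J. Stat. Phys.* **48**:19 (1987).
13. I. Heemskerk and J. Polchinski, *JHEP* **06**:031 (2011).
14. H. P. McKean, *J. Diff. Geom.* **4**:359 (1970).
15. H. Whitney, *Trans. Amer. Math. Soc.* **34**:339 (1932).
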